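\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Solutions of Arbitrary Rank for the MIMO Gaussian Wiretap Channel,
and the Limits of Closed Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the input covariance matrix that achieves the secrecy
capacity of the MIMO Gaussian wiretap channel under an average power
constraint. Closed forms are known when this matrix has full rank or rank
one. We first extend the full-rank solution to every channel, degraded or
not, and to every power. For each value of the Lagrange multiplier, the
optimal covariance is the unique solution of an explicit convex determinant
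maximization problem. Next, we prove that this problem cannot be replaced by
a closed form. For a generic channel with $n$ transmit antennas and at least
$n$ receive antennas, a solution of rank $1<r<n$ cannot be computed from the
multiplier, or from the power, by radicals and eigendecompositions of size
less than $\binom nr(n+r+2r(n-r))/n$. We also show that a formula built from
the usual matrix operations needs at least $\lfloor n/2\rfloor$ freely chosen
scalar parameters if it is to hold for all channels.
\end{abstract}

\section{Introduction}

The wiretap channel of Wyner \cite{Wyner} models a transmitter that must
reach one receiver while revealing nothing to another. Its scalar Gaussian
version was solved in \cite{Hellman}. For the multiple-input multiple-output
(MIMO) version, Gaussian inputs are optimal \cite{KW,OH,LS}, so the secrecy
capacity is the maximum of a difference of log-determinants over the input
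covariance matrix. This maximum is explicit under a matrix power constraint
\cite{Bustin}.

Under an average power constraint, explicit solutions are known only in
special cases. The rank-one solution is a generalized eigenvector
\cite{LP,LC}. The full-rank solution was found by Fakoorian and Swindlehurst
\cite{FS} and by Loyka and Charalambous \cite{LC}. It requires a strictly
degraded channel and a large enough power. Two transmit antennas are treated
in \cite{LP2}, and channels with common right singular vectors in \cite{LC2}.
The general case is posed as an open problem in \cite{LC}. There the solution
is expressed in terms of its own range, but finding that range is a non-convex
problem.

Numerically, the general case is handled through the convex-concave minimax
formula of \cite{KW}; see \cite{LC3,MOT}. A convex determinant maximization
(max-det) form is given in \cite{MOT} for degraded channels only.
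Single-antenna eavesdroppers are reduced to a sequence of convex problems in
\cite{Zhang}. It is also known that the Karush-Kuhn-Tucker (KKT) conditions
have a unique solution \cite{MKJOT}.

In this paper, we first remove both hypotheses from the main theorem of
\cite{FS}. Its formula holds for all channels and all powers once one matrix
in it is replaced by the solution of a max-det problem (Theorem~\ref{t1}). We
then ask whether a closed form exists in general, and answer in the negative
in two senses. If the formula has either the Lagrange multiplier or the power
as its parameter, then among generic channels the known cases are the only
ones (Theorem~\ref{t2}). If it is a matrix formula with arbitrary further
parameters, then their number must grow linearly with the number of antennas
(Theorem~\ref{t3}).

Several of our tools come from earlier work. Channel enhancement is due to
\cite{WSS} and was applied to the wiretap channel in \cite{LS}. Relaxing a
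Riccati equation to a linear matrix inequality inside a max-det problem is
familiar from sequential rate-distortion theory \cite{Tanaka}. Galois theory
was used to exclude closed forms for other optimization problems in
\cite{Bajaj} and, recently, in \cite{KK}.

Section II gives the model and the known solutions. Section III solves the
general problem, and Section IV determines the ranks that admit a closed form.
Section V treats formulas with more parameters. Section VI gives an example,
and Section VII concludes.

\textbf{Notation:} $(\cdot)^H$, $|\cdot|$ and $\Tr$ denote conjugate
transpose, determinant and trace. We write $X\succeq Y$ ($X\succ Y$) if $X-Y$
is positive semidefinite (definite). Logarithms are natural. Throughout,
$\nu=1/\mu$.

\section{System Model and Prior Works}

The transmitter, receiver and eavesdropper have $n$, $n_r$ and $n_e$ antennas,
and
\[
y_r=Hx+z_r,\qquad y_e=Gx+z_e,
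\]
with white complex Gaussian noise of unit variance. Put $A=H^HH$ and $B=G^HG$.
The channel is \emph{strictly degraded} if $A\succ B$. The secrecy capacity at
power $P_t>0$ is \cite{KW,OH}
\begin{equation}\label{cap}
\mathcal C_{sec}(P_t)=\max_{Q\succeq0,\ \Tr Q\le P_t}R(Q),\qquad
R(Q)=\log|I+AQ|-\log|I+BQ|.
\end{equation}
It is zero if $A\preceq B$, and we exclude this case whenever a maximizer
$Q^*$ of (\ref{cap}) is discussed.

The gradient of $R$ is $\Sigma_A-\Sigma_B$, where
\[
\Sigma_A=(I+AQ)^{-1}A=H^H(I+HQH^H)^{-1}H
\]
and $\Sigma_B$ is defined in the same way. Let $M=\mu I-\Sigma_A+\Sigma_B$. We
call $Q$ a \emph{KKT point for $\mu$} if $Q\succeq0$, $M\succeq0$ and
\begin{equation}\label{kkt}
MQ=QM=0.
\end{equation}

If $Q^*$ has rank one, then $Q^*=P_tuu^H$, where $u$ is the unit principal
eigenvector of the pencil $(I+P_tA,\,I+P_tB)$. To state the full-rank
solution, let $N\succ0$ satisfy $GNG^H\prec I$, and define
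\begin{equation}\label{Phi}
E(N)=G^H(I-GNG^H)^{-1}G,\qquad
\Phi_\mu(N)=2\nu\Big[I+\big(I+4\nu E(N)\big)^{1/2}\Big]^{-1}-N.
\end{equation}
Theorem 2 of \cite{FS}, written in the form of \cite[Theorem 1]{LC}, says that
$Q^*$ has full rank if and only if $A\succ B$ and $\Phi_\mu(A^{-1})\succ0$,
where $\mu$ is fixed by $\Tr\Phi_\mu(A^{-1})=P_t$. In that case
$Q^*=\Phi_\mu(A^{-1})$.

\section{Characterization of the Optimal Solution of Arbitrary Rank}

In this section $H$ and $G$ are arbitrary. Let
\[
Y(Q)=I+G(Q+\nu I)G^H,\qquad \Gamma(Q)=\nu I-Q-\nu^2G^HY(Q)^{-1}G.
\]
We begin with the enhanced channel of \cite{LS} associated with a KKT point.

\begin{lem}\label{l1}
Let $Q_0$ be a KKT point for $\mu>0$. Then $W=A+M$ is positive definite. The
matrices $N_0=W^{-1}$ and $X=Q_0+N_0$ satisfy
\begin{equation}\label{X}
X^{-1}=\Sigma_A+M=\mu I+\Sigma_B.
\end{equation}
Moreover $HN_0H^H\preceq I$, $GN_0G^H\prec I$, $N_0=\Gamma(Q_0)$ and
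$Q_0=\Phi_\mu(N_0)$.
\end{lem}
\begin{proof}
By (\ref{kkt}), $I+WQ_0=I+AQ_0$ and $(I+AQ_0)M=M$. Hence
\begin{equation}\label{enh}
(I+WQ_0)^{-1}W=\Sigma_A+M=\mu I+\Sigma_B.
\end{equation}
The right side is invertible, so $W\succ0$ and (\ref{X}) follows. The
inequality $HN_0H^H\preceq I$ holds because $A\preceq W$.

Let $Z=I+GQ_0G^H$ and $Y_0=Y(Q_0)=Z+\nu GG^H$. Since
$X=(\mu I+G^HZ^{-1}G)^{-1}$, the matrix inversion lemma gives
\begin{equation}\label{wood}
X=\nu I-\nu^2G^HY_0^{-1}G,\qquad Z-GXG^H=ZY_0^{-1}Z.
\end{equation}
The first identity says $N_0=\Gamma(Q_0)$. The second says
$I-GN_0G^H\succ0$.

With $E=E(N_0)$ we therefore have $\Sigma_B=(I+EX)^{-1}E$. Substituting
$\Sigma_B=X^{-1}-\mu I$ gives $E=\nu X^{-2}-X^{-1}$, that is,
$I+4\nu E=(2\nu X^{-1}-I)^2$. As $X^{-1}\succeq\mu I$, the matrix
$2\nu X^{-1}-I$ is the positive square root. Solving for $X$ gives
$Q_0=\Phi_\mu(N_0)$.
\end{proof}

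Lemma \ref{l1} does not tell us how to find $N_0$, since $M$ depends on the
unknown $Q_0$. To find it, we relax $N=\Gamma(Q)$ to $N\preceq\Gamma(Q)$ and
consider the following problem over Hermitian $Q,N$ with $N\succ0$ and
$Y(Q)\succ0$:
\begin{equation}\label{maxdet}
\begin{aligned}
\text{maximize}\quad&\Psi(Q,N)=\log|N|+\log|Y(Q)|+\mu\Tr Q\\
\text{subject to}\quad&HNH^H\preceq I,\qquad
\begin{bmatrix}\nu I-Q-N&\nu G^H\\ \nu G&Y(Q)\end{bmatrix}\succeq0.
\end{aligned}
\end{equation}
By Schur complements, the last constraint is $N\preceq\Gamma(Q)$. The
objective is concave and both constraints are linear matrix inequalities, for
every channel. Note that $Q\succeq0$ is not imposed.

\begin{thm}\label{t1}
For all $H$, $G$ and $\mu>0$, problem (\ref{maxdet}) has a unique maximizer
$(Q_\mu,N_\mu)$, and
\begin{equation}\label{main}
Q_\mu=\Phi_\mu(N_\mu)\succeq0.
\end{equation}
The matrix $Q_\mu$ is the unique KKT point for $\mu$, and it uniquely
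maximizes $R(Q)-\mu\Tr Q$ over $Q\succeq0$.

If $A\not\preceq B$, then for each $P_t>0$ exactly one $\mu$ satisfies
$\Tr Q_\mu=P_t$. For this $\mu$, the matrix $Q_\mu$ is the unique maximizer
$Q^*$ of (\ref{cap}). The function $\Tr Q_\mu$ is non-increasing in $\mu$, and
\begin{equation}\label{dual}
\mathcal C_{sec}(P_t)=\min_{\mu>0}
\big\{\mu P_t-n\log\mu-\Psi(Q_\mu,N_\mu)\big\}.
\end{equation}
\end{thm}
\begin{proof}
Since $R(Q)\le n\log(1+\|A\|\Tr Q)$, the function $R(Q)-\mu\Tr Q$ attains its
maximum over $Q\succeq0$, and every maximizer is a KKT point. Let $Q_0$ be
\emph{any} KKT point. By Lemma \ref{l1}, $(Q_0,N_0)$ is feasible for
(\ref{maxdet}). Put $\Xi=I-(I+HQ_0H^H)^{-1}\succeq0$ and
\[
\mathcal L(Q,N)=\Psi(Q,N)+\Tr\big[X^{-1}(\Gamma(Q)-N)\big]
+\Tr\big[\Xi(I-HNH^H)\big].
\]
The map $\Gamma$ is matrix concave, so $\mathcal L$ is concave. Also
$\mathcal L\ge\Psi$ on the feasible set. Equality holds at $(Q_0,N_0)$,
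because $N_0=\Gamma(Q_0)$ and
\[
\Xi(I-HN_0H^H)=(I+HQ_0H^H)^{-1}HQ_0MN_0H^H=0.
\]

We check that $\mathcal L$ is stationary at $(Q_0,N_0)$. Since
$H^H\Xi H=A-\Sigma_A$, (\ref{X}) gives
\[
\nabla_N\mathcal L=W-X^{-1}-(A-\Sigma_A)=0.
\]
Let $T=\nu G^HY_0^{-1}G$. By (\ref{wood}), $X^{-1}=\mu(I-T)^{-1}$, so
\[
\nabla_Q\mathcal L=\mu T+\mu I-X^{-1}+TX^{-1}T
=\mu(I+T)-\mu(I-T)^{-1}(I-T^2)=0.
\]
Thus $(Q_0,N_0)$ maximizes $\mathcal L$, and hence solves (\ref{maxdet}).

Let $(Q,N)$ be another solution. Strict concavity of $\log|\cdot|$ gives
$N=N_0$ and $Y(Q)=Y_0$. We must also have $\mathcal L=\Psi$ at $(Q,N)$, so
$N=\Gamma(Q)$ because $X^{-1}\succ0$. These three equations force $Q=Q_0$.
This proves the first paragraph of the theorem.

Next, (\ref{X}) gives $|Y_0|=|Z|\,|I+\nu\Sigma_B|=\nu^n|Z|/|X|$, while
$|X|/|N_0|=|I+AQ_0|$. Therefore
\begin{equation}\label{val}
R(Q_\mu)-\mu\Tr Q_\mu=-n\log\mu-\Psi(Q_\mu,N_\mu).
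\end{equation}

Any maximizer $Q^*$ of (\ref{cap}) is a KKT point for some $\mu\ge0$ with
$\mu(\Tr Q^*-P_t)=0$. If $\mu=0$, then (\ref{enh}) reads
$(I+WQ^*)^{-1}W=B(I+Q^*B)^{-1}$. This gives $W=B$ and so $A\preceq B$, which
is excluded. Hence $\mu>0$, $Q^*=Q_\mu$ and $\Tr Q_\mu=P_t$.

If also $\Tr Q_{\mu'}=P_t$, then $R(Q_{\mu'})=R(Q_\mu)$, and uniqueness gives
$Q_{\mu'}=Q_\mu$. Then $(\Sigma_A-\Sigma_B)Q_\mu=\mu Q_\mu=\mu'Q_\mu$, so
$\mu'=\mu$. For arbitrary $\mu,\mu'$, adding the optimality inequalities of
$Q_\mu$ and $Q_{\mu'}$ gives $(\mu'-\mu)(\Tr Q_\mu-\Tr Q_{\mu'})\ge0$.
Finally, by (\ref{val}) the expression in (\ref{dual}) is at least $R(Q^*)$
for every $\mu$, with equality when $\Tr Q_\mu=P_t$.
\end{proof}

\begin{rem}
We have $N_\mu^{-1}=A+M$. If $Q_\mu\succ0$, then $M=0$, and (\ref{main}) is
the formula of \cite{FS}. As in \cite{FS}, $\mu$ is found by bisection.
Problem (\ref{maxdet}) is strictly feasible (take $Q=0$ and $N$ small), so
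standard max-det methods \cite{VBW} apply. Every feasible point gives the
upper bound $\mathcal C_{sec}(P_t)\le\mu P_t-n\log\mu-\Psi(Q,N)$.
\end{rem}

\begin{rem}\label{open}
Every rank $1\le r\le n$ occurs on an open set of strictly degraded channels.
Indeed, for $A=\diag(4I_r,\frac14I_{n-r})$, $G=0$ and $\mu=1$, the matrices
$Q_\mu$ and $M$ have ranks $r$ and $n-r$. By uniqueness and local boundedness,
both depend continuously on the data, whether $\mu$ or $P_t$ is given. Their
ranks cannot drop nearby, and by (\ref{kkt}) they cannot grow.
\end{rem}

\section{Ranks That Admit a Closed Form}

We now ask whether (\ref{maxdet}) can be solved explicitly. A complex number
is \emph{$d$-explicit} over a field if it lies in a finite tower of extensions
of that field, each of which adjoins a radical or a root of a polynomial of
degree at most $d$. This covers any finite computation that uses arithmetic,
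radicals, comparisons, and eigenvalue or singular value decompositions
(ordinary or generalized) of size at most $d$.

Let $F$ be a subfield of $\mathbb R$. We write $F(H,G)$ for the field
generated over $F$ by $\sqrt{-1}$ and the real and imaginary parts of the
entries of $H$ and $G$. The channel is \emph{generic over $F$} if these real
and imaginary parts are algebraically independent over $F$. The same terms
apply to $(H,G,P_t)$. If $F$ is countable, almost all data are generic.

For $1\le r\le n-1$ put
\begin{equation}\label{delta}
\delta(n,r)=\binom nr+\binom{n-1}{r-1}+(2n-2)\binom{n-2}{r-1}
=\binom nr\frac{n+r+2r(n-r)}{n}.
\end{equation}
Then $\delta(n,r)\ge3n-1\ge5$, and
$\delta(n,\lfloor n/2\rfloor)\ge2^n/(n+1)$.

\begin{thm}\label{t2}
Let $n_r\ge n\ge2$ and $n_e\ge1$.
\begin{itemize}
\item[(a)] Let $0<\mu\in F$, let $(H,G)$ be generic over $F$, and let $Q_\mu$
have rank $r$ with $1\le r\le n-1$. If all entries of $Q_\mu$ are $d$-explicit
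over $F(H,G)$, then $d\ge\delta(n,r)$.
\item[(b)] Let $(H,G,P_t)$ be generic over $F$, and let $Q^*$ have rank $r$
with $2\le r\le n-1$. If all entries of $Q^*$ are $d$-explicit over
$F(H,G,P_t)$, then $d\ge\delta(n,r)$.
\end{itemize}
\end{thm}

\begin{cor}
Let $n_r\ge n$, and allow arithmetic, radicals, comparisons and decompositions
of size at most $n$. Consider a nonempty open set of data on which the optimal
covariance has rank $r\ge1$. A formula in $(H,G,\mu)$ exists there if and only
if $r=n$. For $r<n$, a formula in $(H,G,P_t)$ exists there if and only if
$r=1$.
\end{cor}
\begin{proof}
The two formulas are those of Section II. For the converse, let $F$ be
generated by the real constants of the formula (and $\mu$ in the first case),
and apply Theorem \ref{t2} at a generic point of the open set.
\end{proof}

The proof of Theorem \ref{t2} uses two classical facts.
\begin{itemize}
\item[(F1)] A dominant morphism of irreducible complex varieties of equal
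dimension is a finite covering over a dense Zariski-open set. Its monodromy
group is the Galois group of the normal closure of the corresponding extension
of function fields \cite[Sec.~I]{Harris}.
\item[(F2)] As a general line moves, the monodromy group of its intersection
with an irreducible complex plane curve of degree $\delta$ is the full
symmetric group $\mathrm{Sym}_\delta$ \cite[Ch.~III, \S1]{ACGH}.
\end{itemize}

We first complexify the KKT equations. Let $\mathcal D$ be the set of complex
quadruples $z=(H,H',G,G')$, where $H$ has rank $n$ and $H',G'$ have the sizes
of $H^H,G^H$. Put $A=H'H$ and $B=G'G$. A \emph{solution} is a complex matrix
$Q$ of rank $r$ such that $I+AQ$ and $I+BQ$ are invertible and (\ref{kkt})
holds. Equivalently, $Q$ is a critical point of $R(Q)-\mu\Tr Q$ on the
manifold of matrices of rank $r$.

In case (a), $\mu$ is fixed, the base is $\mathcal B=\mathcal D$, and
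$\mathcal X$ is the set of pairs $(z,Q)$ with $Q$ a solution. In case (b), the
base is $\mathcal B=\mathcal D\times\C$ with coordinates $(z,P_t)$. The
unknown is then $(Q,\mu)$, a critical point of $R(Q)-\mu(\Tr Q-P_t)$, and
$\mathcal X$ is the set of all such $(z,P_t,Q,\mu)$.

\begin{lem}\label{l2}
In both cases $\mathcal X$ is irreducible, and
$\dim\mathcal X=\dim\mathcal B$.
\end{lem}
\begin{proof}
The pairs $(Q,M)$ with $Q$ of rank $r$ and $MQ=QM=0$ form a vector bundle of
total dimension $r(2n-r)+(n-r)^2=n^2$. Replace $H'$ by
$H''=H'(I+HQH')^{-1}$. This substitution has the inverse
$H'=H''(I-HQH'')^{-1}$, and $\Sigma_A=H''H$. Define $G''$ in the same way. The
only remaining equation is
\[
H''H=\mu I+G''G-M.
\]
For any $(Q,M,H,G,G'',\mu)$, it confines $H''$ to an affine space of dimension
$n(n_r-n)$. So $\mathcal X$ is open in an affine bundle over an irreducible
variety. Its dimension is $2n(n_r+n_e)$ in case (a) and one more in case (b).
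\end{proof}

Next, we construct solutions when $B$ has rank one. Let $A$ be invertible, let
$g$ be a row vector and $g'$ a column vector, and put
\[
K(s)=A^{-1}(I+s\,g'g).
\]
Suppose that $s\ne0$ and that $K(s)$ has distinct nonzero eigenvalues $x_i(s)$,
with spectral projectors $\Pi_i$. For a set $S$ of $r$ eigenvalues define
\[
e=\sum_{i\in S}x_i,\qquad f=\sum_{i\in S}\dot x_i,\qquad
h=\frac1s-\sum_{i\in S}\frac{\dot x_i}{x_i},
\]
where the dot denotes $d/ds$.

\begin{lem}\label{l3}
Suppose that $b,\nu\ne0$, that $\nu\ne x_i$ for $i\in S$, and that
\begin{equation}\label{linea}
b=f+\nu h.
\end{equation}
Then
\begin{equation}\label{wf}
Q=\sum_{i\in S}\Big(\frac\nu{x_i}-1\Big)\Pi_iA^{-1}
\end{equation}
is a solution for $B=g'g/b$ and $\mu=1/\nu$, with $\Tr Q=(r-1)\nu+sb-e$. The
pair $(Q,\mu)$ determines $(s,S)$.
\end{lem}
\begin{proof}
First-order perturbation gives $\dot x_i=g\Pi_iA^{-1}g'$. Hence
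$gQg'=\nu/s-\nu h-f=\nu/s-b$, and
\[
\Sigma_B=\frac{g'g}{b+gQg'}=\mu s\,g'g.
\]
Inverting $A^{-1}+Q$ gives
$\Sigma_A=A\big(\sum_{i\in S}\mu x_i\Pi_i+\sum_{i\notin S}\Pi_i\big)$. Thus
\begin{equation}\label{M}
M=\mu AK(s)-\Sigma_A=A\sum_{i\notin S}(\mu x_i-1)\Pi_i,
\end{equation}
and (\ref{kkt}) holds. Since $\Tr(\Pi_iA^{-1})=x_i-s\dot x_i$, we get
$\Tr Q=r\nu-e-s\,gQg'=(r-1)\nu+sb-e$. Finally, $s=\nu/(b+gQg')$ and
$S=\{i:\Pi_iQ\ne0\}$.
\end{proof}

When the power is prescribed and $h\neq0$, we eliminate $\nu=(b-f)/h$ and
obtain
\begin{equation}\label{lineb}
P_t=bu-v,\qquad u=s+\frac{r-1}h,\qquad v=e+\frac{(r-1)f}h.
\end{equation}
Both (\ref{linea}) and (\ref{lineb}) are equations of \emph{lines}, in the
$(f,h)$-plane and the $(u,v)$-plane respectively. This allows us to use (F2).

\begin{lem}\label{l4}
Let $1\le r\le n-1$. There exist $A,g,g'$ for which the pairs $(s,S)$ form a
dense open subset of an irreducible curve $\mathcal K$, and $(f,h)$ maps
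$\mathcal K$ birationally onto a plane curve of degree $\delta(n,r)$. If
$r\ge2$, so does $(u,v)$.
\end{lem}
\begin{proof}
See the Appendix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Write $\delta=\delta(n,r)$ and take $A,g,g'$ from Lemma \ref{l4}. The pair
$(A,\,g'g/b)$ is realized in $\mathcal D$ by $H=I$, $H'=A$, $G=g$, $G'=g'/b$,
padded with zeros. Multiplying $A$, $B$ and $\mu$ by a constant divides the
solutions by that constant. So in case (a) we may let $\mu$ vary.

\emph{Step 1: a family with full monodromy.} As $(b,\nu)$ or $(b,P_t)$ varies,
(\ref{linea}) or (\ref{lineb}) is a general line. The pairs consisting of a
line and a point of $\mathcal K$ on it form an irreducible surface, with the
point and $\nu$ as birational coordinates. The side conditions of Lemma
\ref{l3}, and $h\ne0$, hold on a dense open subset of this surface. Hence a
general line gives $\delta$ distinct solutions. By (F2), loops of general
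lines permute them in all possible ways.

\emph{Step 2: these solutions are nondegenerate critical points.} For a
general line, $s$ is a simple root of (\ref{linea}) or (\ref{lineb}), and the
$x_i$ are simple eigenvalues. So each solution continues holomorphically under
arbitrary perturbations of $A$, and of $P_t$ in case (b). Differentiate the
critical point equations along this continuation. We find that the range of
the Hessian contains all derivatives of the gradient with respect to $A$ and
$P_t$. These span the whole cotangent space, because
$d\Sigma_A=(I+AQ)^{-1}dA\,(I+QA)^{-1}$. Thus the Hessian is invertible.

\emph{Step 3: passing to all data.} By the implicit function theorem, the
$\delta$ solutions continue to a neighborhood in $\mathcal B$ of each loop of
Step 1. In particular, $\mathcal X\to\mathcal B$ is dominant. Let $\mathcal G$
be its monodromy group. Choose finitely many loops whose permutations generate
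$\mathrm{Sym}_\delta$. Perturb them slightly, keeping a common base point,
into the open set of (F1). This is possible because its complement has real
codimension at least two. The perturbed loops induce the same permutations of
the $\delta$ solutions. So a subgroup of $\mathcal G$ maps onto
$\mathrm{Sym}_\delta$. Consequently the alternating group
$\mathrm{Alt}_\delta$, which is simple, is a subquotient of $\mathcal G$.

\emph{Step 4: the Galois group.} Let $\bar F$ be the algebraic closure of $F$.
The entries of $z=(H,H^H,G,G^H)$, together with $P_t$ in case (b), are
algebraically independent over $\bar F$. Let $L$ be the field they generate
over $\bar F$. By Lemma \ref{l2}, the data and the optimal covariance give a
generic point of $\mathcal X$ over $\bar F$. In case (b),
$\mu=\Tr[(\Sigma_A-\Sigma_B)Q^*]/P_t$ adds nothing to the field of this point.
By (F1), the normal closure over $L$ of the entries of the optimal covariance
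has Galois group $\mathcal G$.

If these entries are $d$-explicit, then $\mathcal G$ is a quotient of the
Galois group of the normal closure of a tower. That group has a normal series
whose factors embed in products of cyclic groups and copies of
$\mathrm{Sym}_d$. Each of its nonabelian simple subquotients therefore has
order at most $d!$. Thus $\delta!/2\le d!$, and $d\ge\delta$.
\end{proof}

\begin{rem}
For $n_e=1$ the bound in (a) is attained. Take $g=G$, $g'=G^H$ and $b=1$. At
the optimum, $\Sigma_B=\mu s\,g'g$ for some $s>0$. The KKT conditions then say
that $Q_\mu$ is the water-filling solution for the cost matrix
$\mu(I+sg'g)$. This is (\ref{wf}) with $S=\{i:x_i<\nu\}$, and (\ref{linea})
holds. For a generic channel, the pole count in the Appendix shows that
(\ref{linea}) has at most $\delta(n,r)$ solutions $(s,S)$. Every conjugate of
$Q_\mu$ over $F(H,G)$ comes from one of them. So the entries of $Q_\mu$ lie in
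an extension of degree at most $\delta(n,r)$.
\end{rem}

\section{Remarks Regarding Formulas With More Parameters}

Theorem \ref{t2} allows one parameter, $\mu$ or $P_t$. One might still hope
for a formula that uses both, or a few more scalars to be found by numerical
search. We show that no fixed number of scalars is enough.

Let $n_r=n_e=n$. A \emph{matrix formula} with real parameters $t_1,\dots,t_k$
starts from $H$, $G$, $I$ and $t_1I,\dots,t_kI$. It applies any finite number
of the following operations:
\begin{itemize}
\item products, conjugate transposes, pseudo-inverses, and linear combinations
with coefficients that are algebraic numbers;
\item spectral functions $\sum_\lambda\lambda\Pi_\lambda\mapsto
\sum_\lambda\eta(\lambda)\Pi_\lambda$ of diagonalizable matrices, where each
$\eta(\lambda)$ is expressible by radicals in $\lambda$, $\bar\lambda$ and the
parameters.
\end{itemize}
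The expression for $\eta(\lambda)$ may change from one eigenvalue to another,
so square roots, positive parts and spectral projectors are all included. In a
formula of \emph{width} $\kappa$, these operations may also be applied to
block matrices with at most $\kappa\times\kappa$ blocks of size $n$, and
blocks may be extracted. Any other scalar, such as a trace, counts as a
parameter.

The parameters may depend on the channel and the power in any way. The
full-rank solution has width one and the single parameter $\mu$. The rank-one
solution has width one and two parameters, $P_t$ and a normalization.

\begin{thm}\label{t3}
Let $n\ge\ell\ge2$, and suppose that $\delta(\ell,r)>\kappa\ell$ for some
$1\le r<\ell$. Then there are a strictly degraded channel with $n$ antennas at
each terminal and a power $P_t$ such that $Q^*$ is not the value of any matrix
formula of width $\kappa$ with fewer than $\lfloor n/\ell\rfloor$ parameters.
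One can take $\ell=2$ if $\kappa\le2$, and $\ell=O(\log\kappa)$ in general.
\end{thm}
\begin{proof}
Let $m=\lfloor n/\ell\rfloor$ and $\mu=1$. By Remark \ref{open}, we can choose
$m$ strictly degraded $\ell\times\ell$ channels $(H_j,G_j)$ whose KKT points
have rank $r$. Each has $D=4\ell^2$ real coordinates, and we choose all $mD$
coordinates algebraically independent over $\mathbb Q$. Let $(H,G)$ be their
direct sum, completed if necessary by a block $(I,0)$. A direct sum of KKT
points is a KKT point. By Theorem \ref{t1}, this direct sum is $Q^*$ when
$P_t$ equals its trace.

Suppose that a formula with $k<m$ parameters gives $Q^*$. Let $F$ be generated
by the parameters and the real algebraic numbers. Some block $(H_j,G_j)$ is
generic over $F$. Otherwise the field generated by $F$ and all the coordinates
would have transcendence degree at most $k+m(D-1)<mD$.

Every allowed operation respects the direct sum, after a permutation in the
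case of block matrices. On the $j$th summand it acts on matrices of size at
most $\kappa\ell$. By induction, the $j$th block of $Q^*$ is
$\kappa\ell$-explicit over $F(H_j,G_j)$. This contradicts Theorem \ref{t2}(a).
The values of $\ell$ follow from $\delta(2,1)=5$ and
$\delta(\ell,\lfloor\ell/2\rfloor)\ge2^\ell/(\ell+1)$.
\end{proof}

\begin{rem}
Some restriction on formulas with free parameters is unavoidable. By the
primitive element theorem, the entries of $Q^*$ are rational functions of the
data and one suitably chosen number. Theorem \ref{t3} concerns matrix formulas
that hold for all channels. It does not exclude a formula with several
parameters that fails on block-diagonal channels.
\end{rem}

\section{Numerical Example}

Consider the non-degraded channel
\[
H=\diag(1,\,1/\sqrt2),\qquad G=[\,1\quad1/\sqrt2\,],
\]
with $\mu=1/2$. In Lemma \ref{l3} take $g=G$, $g'=G^H$, $b=1$ and $S=\{x\}$.
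Then $s=(x-1)(x-2)/(2x-3)$, and (\ref{linea}) becomes
\begin{equation}\label{quintic}
x^5-6x^4+19x^3-37x^2+40x-18=0.
\end{equation}
There is a root $x\approx1.438$, for which $s\approx1.976$. The other
eigenvalue of $K(s)$ is $3+2s-x>2$. Hence (\ref{wf}) and (\ref{M}) are
positive semidefinite, and (\ref{wf}) is $Q_\mu$. It has power
$s-x\approx0.54$ and secrecy rate $\log(s/x)\approx0.318$.

Modulo 3, the quintic is $x$ times an irreducible quartic, and modulo 5 it has
no root. So it is irreducible over $\mathbb Q$, and its Galois group contains
a 4-cycle. Modulo 2 it is $x^2(x^3+x+1)$, so by Hensel's lemma the order of
the group is divisible by 3. The group is therefore $\mathrm{Sym}_5$. Since
$x=2/|I+AQ_\mu|$, the matrix $Q_\mu$ is not expressible by radicals. The
degree agrees with $\delta(2,1)=5$.

This channel does have a closed form in $P_t$, since its solution has rank
one. The first case in which both parameters fail is $n=3$, $r=2$, where
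$\delta=9$.

\section{Conclusion}

We have extended the full-rank solution of the MIMO Gaussian wiretap channel
to all channels and powers, at the cost of one max-det problem for each value
of the multiplier. We have also shown that this step has no closed form. For
generic channels with $n_r\ge n$, the intermediate ranks require eigenvalue
problems larger than the channel, and exponentially larger when $r$ is near
$n/2$. No matrix formula of fixed width with a bounded number of scalar
parameters covers all channels. We have not determined the exact algebraic
degree of the solution for $n_e>1$.

\appendix[Proof of Lemma \ref{l4}]

Take $A^{-1}=\diag(a_1,\dots,a_n)$, $g=(1,\dots,1)$ and $g'_i=w_i/a_i$. The
eigenvalues of $K(s)$ are the roots of $\varphi(x)=s$, where
\[
\frac1{\varphi(x)}=\sum_{i=1}^n\frac{w_i}{x-a_i}.
\]
A general rational function of degree $n$ takes this form once one of its
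poles is moved to infinity. We can therefore choose $a$ and $w$ so that:
\begin{itemize}
\item[(i)] $\varphi$ has $2n-2$ simple critical points, with distinct, finite,
nonzero critical values;
\item[(ii)] the sums of the $a_i$ over $r$-element subsets are distinct, and
so are those of the $w_i$.
\end{itemize}
We then replace every $a_i$ by $a_i+\tau$, with $\tau$ large. This shifts all
roots by $\tau$, preserves (i) and (ii), and does not change $f$. For large
$\tau$, the value $\varphi(0)$ is finite, nonzero and not critical.

\emph{The curve.} The monodromy group of $\varphi$ is transitive and generated
by transpositions, so it is $\mathrm{Sym}_n$. It is therefore transitive on
$r$-element subsets. Hence the pairs $(s,S)$ extend to a connected compact
Riemann surface $\mathcal K$ over the $s$-sphere. Its ramification points lie
over the critical values $s_c$, at the sets $S$ that contain exactly one of
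the two colliding roots. There that root has the form
$\xi+c\sqrt{s-s_c}+\cdots$ with $\xi,c\ne0$. At all other points with finite
$s$, the symmetric functions of $S$ are holomorphic in $s$.

\emph{The degrees.} Let $p=\prod_{i\in S}x_i$, so that $h=1/s-\dot p/p$. For
finite $s$, the poles of $h$ are simple, and they are:
\begin{itemize}
\item the $\binom nr$ points over $s=0$;
\item the $\binom{n-1}{r-1}$ zeros of $p$, which lie over $s=\varphi(0)$;
\item the $(2n-2)\binom{n-2}{r-1}$ ramification points.
\end{itemize}
For finite $s$, the function $f$ has simple poles at the ramification points
and no others.

As $s\to\infty$, one root grows linearly and the others have nonzero limits.
So $e$ has at most a simple pole there, $f$ is finite, and $h$ is either
$1/s+O(s^{-2})$ or $O(s^{-2})$. Thus $h$ has exactly $\delta(n,r)$ poles, and
a general line (\ref{linea}) has $\delta(n,r)$ preimages on $\mathcal K$.

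Let $r\ge2$. By the same expansions, the polar divisor of $u$ equals the zero
divisor of $h$, including the points over $s=\infty$. The polar divisor of $v$
is bounded by it, because every pole of $f$ is cancelled by a pole of $h$.
Hence a general line (\ref{lineb}) also has $\delta(n,r)$ preimages.

It remains to prove birationality. For this it suffices to find a point at
which the map is an immersion and which is the only preimage of its image. Fix
a point $c_0=(0,S_0)$ over $s=0$, where $x_i=a_i+w_is+O(s^2)$.

\emph{The map $(f,h)$.} We use the equivalent pair $(f,1/h)$. At $c_0$ we have
$1/h=s+O(s^2)$ and $f(c_0)=\sum_{i\in S_0}w_i$. Consider the other zeros of
$1/h$. At those over $s=0$, $f$ takes different values by (ii). At the
ramification points, $f$ is infinite. The remaining ones lie over
$\varphi(0)$. Since $f$ is nonconstant and independent of $\tau$, it takes the
value $f(c_0)$ only on a fixed finite set. For large $\tau$, no point of that
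set lies over $\varphi(0)$. So the map is birational.

\emph{The map $(u,v)$.} At $c_0$ we have $u=rs+O(s^2)$ and
$v(c_0)=e(c_0)=\sum_{i\in S_0}a_i$. At the other points over $s=0$, $v$ takes
different values by (ii). Over $s=\infty$, $u$ is infinite. At any remaining
zero of $u$ we have $h=-(r-1)/s$, and so $v=e-sf$.

The function $e-sf-e(c_0)$ is independent of $\tau$ and has poles at the
ramification points. Its zeros therefore form a fixed finite set of unramified
points. At each of them with $s\ne0,\infty$, we have $\dot p/p\to0$ as
$\tau\to\infty$, and so $u\to rs\ne0$. Thus, for large $\tau$, the point $c_0$
is the only one with $u=0$ and $v=v(c_0)$. This map is birational as well.
\hfill$\square$

\begin{thebibliography}{99}
\bibitem{Wyner} A. D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech.
J.}, vol. 54, 1975.
\bibitem{Hellman} S. K. Leung-Yan-Cheong and M. E. Hellman, ``The Gaussian
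wire-tap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 24, 1978.
\bibitem{KW} A. Khisti and G. W. Wornell, ``Secure transmission with multiple
antennas II: The MIMOME wiretap channel,'' \emph{IEEE Trans. Inf. Theory},
vol. 56, 2010.
\bibitem{OH} F. Oggier and B. Hassibi, ``The secrecy capacity of the MIMO
wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{LS} T. Liu and S. Shamai, ``A note on the secrecy capacity of the
multiple-antenna wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 55,
2009.
\bibitem{Bustin} R. Bustin, R. Liu, H. V. Poor, and S. Shamai, ``An MMSE
approach to the secrecy capacity of the MIMO Gaussian wiretap channel,''
\emph{EURASIP J. Wireless Commun. Netw.}, 2009.
\bibitem{LP} J. Li and A. Petropulu, ``Transmitter optimization for achieving
secrecy capacity in Gaussian MIMO wiretap channels,'' arXiv:0909.2622.
\bibitem{LC} S. Loyka and C. D. Charalambous, ``Optimal signaling for secure
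communications over Gaussian MIMO wiretap channels,'' \emph{IEEE Trans. Inf.
Theory}, vol. 62, 2016.
\bibitem{FS} S. A. A. Fakoorian and A. L. Swindlehurst, ``Full rank solutions
for the MIMO Gaussian wiretap channel with an average power constraint,''
arXiv:1210.4795.
\bibitem{LP2} J. Li and A. Petropulu, ``Closed form secrecy capacity of MIMO
wiretap channels with two transmit antennas,'' arXiv:1107.5541.
\bibitem{LC2} S. Loyka and C. D. Charalambous, ``Rank-deficient solutions for
optimal signaling over wiretap MIMO channels,'' arXiv:1604.06785.
\bibitem{LC3} S. Loyka and C. D. Charalambous, ``An algorithm for global
maximization of secrecy rates in Gaussian MIMO wiretap channels,''
arXiv:1504.03725.
\bibitem{MOT} A. Mukherjee, B. Ottersten, and L.-N. Tran, ``On the secrecy
capacity of MIMO wiretap channels: Convex reformulation and efficient
numerical methods,'' arXiv:2012.05667.
\bibitem{Zhang} L. Zhang, R. Zhang, Y.-C. Liang, Y. Xin, and S. Cui, ``On the
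relationship between the multi-antenna secrecy communications and cognitive
radio communications,'' arXiv:0901.4830.
\bibitem{MKJOT} A. Mukherjee, V. Kumar, E. Jorswieck, B. Ottersten, and
L.-N. Tran, ``On the optimality of the stationary solution of secrecy rate
maximization for MIMO wiretap channel,'' arXiv:2105.11415.
\bibitem{WSS} H. Weingarten, Y. Steinberg, and S. Shamai, ``The capacity
region of the Gaussian multiple-input multiple-output broadcast channel,''
\emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.
\bibitem{Tanaka} T. Tanaka, K.-K. K. Kim, P. A. Parrilo, and S. K. Mitter,
``Semidefinite programming approach to Gaussian sequential rate-distortion
trade-offs,'' \emph{IEEE Trans. Autom. Control}, vol. 62, 2017.
\bibitem{Bajaj} C. Bajaj, ``The algebraic degree of geometric optimization
problems,'' \emph{Discrete Comput. Geom.}, vol. 3, 1988.
\bibitem{KK} K. Kalra and V. V. Kocharovsky, ``Quantum-advantage resource of a
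two-mode Gaussian state: Analytical theory of convex optimization and a Galois
no-go for the closed-form solution,'' arXiv:2607.00266.
\bibitem{VBW} L. Vandenberghe, S. Boyd, and S.-P. Wu, ``Determinant
maximization with linear matrix inequality constraints,'' \emph{SIAM J. Matrix
Anal. Appl.}, vol. 19, 1998.
\bibitem{Harris} J. Harris, ``Galois groups of enumerative problems,''
\emph{Duke Math. J.}, vol. 46, 1979.
\bibitem{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths, and J. Harris,
\emph{Geometry of Algebraic Curves}, vol. I. Springer, 1985.
\end{thebibliography}

\end{document}
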